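\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,geometry,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\coef}{\tilde e}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\meas}[1]{\mu\llbracket #1\rrbracket}
\DeclareMathOperator{\Dil}{Dil}
\DeclareMathOperator{\Disc}{Disc}

\begin{document}

\title{Monotonicity of Entropy and Superconvergence\\ for Finite Free Convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

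\begin{abstract}
The normalized $\boxplus_d$-powers of a real-rooted polynomial converge to a Hermite polynomial.
We prove that the discriminant increases, and the Fisher information decreases, at every step of this convergence.
This solves the finite free version of Shannon's monotonicity problem.
More generally, we prove Stam and entropy power inequalities for weighted families of overlapping partial convolutions, with their equality cases.
They follow from an Efron--Stein decomposition for $\boxplus_d$, which we derive from a commutation relation for Bezoutians.
We also obtain optimal rates of convergence with constants independent of the degree.
These include a Berry--Esseen theorem and, for summands with small roots, estimates for every root, every gap and the entropy.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Let $\calP_d(\R)$ be the set of monic real-rooted polynomials of degree $d$. Throughout, $d\ge2$.
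Write a monic polynomial as $p(x)=\sum_{k=0}^d(-1)^k\binom dk\coef_k(p)x^{d-k}$.
The finite free additive convolution is determined by
\[
\coef_k(p\boxplus_d q)=\sum_{i=0}^k\binom ki\coef_i(p)\coef_{k-i}(q).
\]
Walsh \cite{Walsh} showed that it preserves $\calP_d(\R)$.
Marcus, Spielman and Srivastava \cite{MSS} identified it with the expected characteristic polynomial of a sum of randomly rotated matrices.
Marcus \cite{Marcus} proved a central limit theorem for it, with a Hermite polynomial as the limit.

Fujie \cite{Fujie} studied the regularity of this operation.
He showed that $p\boxplus_d q$ has only those multiple roots that are forced by the multiplicities in $p$ and $q$, and that convolution does not increase the Kolmogorov or L\'evy distance.
He deduced that $\boxplus_d$ converges to the free convolution $\boxplus$ with no condition on supports.
He also noted that much of the analytic machinery behind regularity in free probability has no finite counterpart; see \cite{AF} for later progress on the $R$-transform.

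In this paper we ask how much regularity is gained with each convolution.
Two theorems serve as models.
The first is the monotonicity of entropy along the central limit theorem.
It is due to Artstein, Ball, Barthe and Naor \cite{ABBN} in classical probability and to Shlyakhtenko \cite{Shl} in free probability.
Madiman and Barron \cite{MB} and Madiman and Ghassemi \cite{MG} extended the classical theorem to general families of partial sums.
The second model is the superconvergence theorem of Bercovici and Voiculescu \cite{BV}: normalized free sums of bounded variables eventually have densities, and these converge uniformly.

For a polynomial, the role of entropy is played by the logarithm of the discriminant, which is finite exactly when the roots are simple.
The closest earlier work is that of Garza-Vargas, Srivastava and Stier \cite{GSS}.
They proved the Stam and entropy power inequalities for two polynomials, and monotonicity under differentiation.
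Inequalities for two summands compare the $n$-th step of the central limit theorem with the steps $2n,3n,\dots$, but not with step $n+1$.
The same gap separated Stam's theorem \cite{Stam} from \cite{ABBN}.

In the classical and free settings the gap is closed by conditioning on overlapping families of random variables.
Finite free convolution does not come with such variables, since its matrix model describes only an expected characteristic polynomial.
We show that the orthogonal decomposition which they would provide exists nevertheless.

\subsection{Main results}

Let $\lambda_1(p)\le\dots\le\lambda_d(p)$ be the roots of $p\in\calP_d(\R)$, and let $\meas p$ be their empirical distribution.
The polynomial $\Dil_c p$ has roots $c\lambda_k(p)$.
The finite free cumulants $\kappa_1,\dots,\kappa_d$ are symmetric polynomials in the roots that add under $\boxplus_d$ (see Section \ref{sec:finitefree}).
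Here $\kappa_1$ is the mean, and $\kappa_2$ is $d/(d-1)$ times the variance.
Let $H_t$ be the polynomial with $\kappa_2=t$ and all other cumulants zero.
By a \emph{Hermite polynomial} we mean a translate of some $H_t$ with $t\ge0$.

With $\Disc(p)=\prod_{k<l}(\lambda_k-\lambda_l)^2$, the \emph{entropy power} and the \emph{Fisher information} are
\[
\calN(p)=\left(\frac{\Disc(p)}{\Disc(H_1)}\right)^{\frac{2}{d(d-1)}},
\qquad
\Phi(p)=\frac1{d-1}\sum_{k=1}^d\Bigg(\frac2d\sum_{l\ne k}\frac1{\lambda_k-\lambda_l}\Bigg)^2.
\]
We set $\Phi(p)=\infty$ if $p$ has a multiple root.
These are the quantities of \cite{GSS}, normalized so that $\calN(H_t)=1/\Phi(H_t)=t$.

Our first result is the finite free analogue of \cite{ABBN,Shl}.

\begin{theorem}\label{thm:main1}
Let $p\in\calP_d(\R)$ satisfy $\kappa_1(p)=0$ and $\kappa_2(p)=1$, and put $\bar p_n=\Dil_{1/\sqrt n}(p^{\boxplus_d n})$.
For every $n\ge1$,
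\[
\Disc(\bar p_n)\le\Disc(\bar p_{n+1})
\qquad\text{and}\qquad
\Phi(\bar p_n)\ge\Phi(\bar p_{n+1}).
\]
If $\bar p_{n+1}$ has simple roots and $p\ne H_1$, both inequalities are strict.
\end{theorem}

The summands need not be equal.
Given $p_1,\dots,p_n\in\calP_d(\R)$ and $I\subset[n]=\{1,\dots,n\}$, let $p_I$ be the convolution of the $p_i$ with $i\in I$, and let $p_\emptyset=x^d$.
Call weights $\beta_I\ge0$, indexed by nonempty sets $I\subset[n]$, \emph{admissible} if $\sum_{I\ni i}\beta_I\le1$ for every $i$.

\begin{theorem}\label{thm:main2}
For $p_1,\dots,p_n\in\calP_d(\R)$ and admissible weights,
\begin{align}
\frac1{\Phi(p_{[n]})}&\ge\sum_I\frac{\beta_I}{\Phi(p_I)},\label{eq:stam}\\
\calN(p_{[n]})&\ge\sum_I\beta_I\,\calN(p_I).\label{eq:epi}
\end{align}
Suppose that every $p_i$ has simple roots and that $\beta_I>0$ for some $I\ne[n]$.
Then equality holds in either inequality if and only if $\sum_{I\ni i}\beta_I=1$ for every $i$ and $p_I$ is a Hermite polynomial whenever $\beta_I>0$.
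\end{theorem}

Both theorems come from a structural fact.
Define $d\times d$ matrices
\[
J(p)=\left(\frac{\partial\kappa_a}{\partial\lambda_k}\right)_{a,k},
\qquad
\Gamma(p)=J(p)J(p)^{\T}.
\]

\begin{theorem}\label{thm:main3}
For $p_1,\dots,p_n\in\calP_d(\R)$ and $A\subset[n]$, the matrix
\[
\Delta_A=\sum_{I\subset A}(-1)^{|A\setminus I|}\,\Gamma(p_I)
\]
is positive semidefinite.
Thus $\Gamma(p_I)=\sum_{A\subset I}\Delta_A$ is a decomposition into positive semidefinite terms.
\end{theorem}

For a function $f$ of independent random variables, the Efron--Stein decomposition \cite{ES} gives $\|E[f\mid X_i,\,i\in I]\|_2^2=\sum_{A\subset I}\|f_A\|_2^2$.
Theorem \ref{thm:main3} is its counterpart for polynomials; see Remark \ref{rem:ES}.
The cases $|A|\le2$ amount to the contraction property of root Jacobians used in \cite{GSS}.
The terms with $|A|\ge3$ allow us to treat overlapping families.

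Our last result gives the speed of convergence.
Write $h_k=\lambda_k(H_1)$, and let $d_K$ and $d_L$ be the Kolmogorov and L\'evy distances between root distributions.

\begin{theorem}\label{thm:main4}
There are absolute constants $c,C>0$ with the following property.
Let $p_1,\dots,p_n\in\calP_d(\R)$ satisfy $\kappa_1(p_i)=0$ and $\sum_i\kappa_2(p_i)=1$.
Put
\[
p=p_1\boxplus_d\dots\boxplus_d p_n,\qquad L=\sum_{i=1}^n\int|x|^3\,d\meas{p_i}(x).
\]
\begin{enumerate}
\item We have $d_L(p,H_1)\le CL$ and $d_K(p,H_1)\le CL+1/d$.
\item If the roots of every $p_i$ lie in $[-c,c]$, then $p$ has simple roots, and for all $k\ne l$,
\begin{gather*}
|\lambda_k(p)-h_k|\le CL,\qquad
\left|\frac{\lambda_k(p)-\lambda_l(p)}{h_k-h_l}-1\right|\le CL,\\
0\le\Phi(p)-1\le CL^2,\qquad 0\le-\log\calN(p)\le CL^2.
\end{gather*}
\end{enumerate}
\end{theorem}

For the sequence $\bar p_n$, the quantity $L$ is of order $n^{-1/2}$.
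Arizmendi and Perales \cite{AP20} obtained this order in L\'evy distance for fixed degree.
Our constants do not depend on $d$, even in the estimate for neighboring roots.
Letting $d\to\infty$ gives a free Berry--Esseen bound that is linear in $L$ (Corollary \ref{cor:free}).

\subsection{Organization of the paper}

Section \ref{sec:preliminary} collects the known results that we use and expresses $\Phi$ through $\Gamma$.
In Section \ref{sec:monotone} we prove Theorem \ref{thm:main3} and deduce Theorems \ref{thm:main2} and \ref{thm:main1}.
Section \ref{sec:convergence} proves Theorem \ref{thm:main4}.
An estimate for cumulants is deferred to Appendix \ref{app:cumulants}.

\section{Preliminary}\label{sec:preliminary}

\subsection{Finite free probability}\label{sec:finitefree}

Let $D=d/dx$. For a monic polynomial $p$ of degree $d$, put
\[
T_p(s)=\sum_{k=0}^d(-1)^k\coef_k(p)\frac{s^k}{k!}.
\]
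Then $p=T_p(D)x^d$ and $p\boxplus_d q=T_p(D)q$.
The finite free cumulants \cite{AP18,Marcus} are defined by
\begin{equation}\label{eq:cumulants}
T_p(s)\equiv\exp\Big(-\sum_{a=1}^d\frac{d^{1-a}}{a}\,\kappa_a(p)\,s^a\Big)\pmod{s^{d+1}}.
\end{equation}
They are polynomial coordinates on the monic polynomials of degree $d$, and they add under $\boxplus_d$.
As a function of the roots, $\kappa_a$ is homogeneous of degree $a$. In particular,
\[
\kappa_1=\frac1d\sum_k\lambda_k,\qquad\kappa_2=\frac1{d-1}\sum_k(\lambda_k-\kappa_1)^2.
\]

We have $H_t=\exp(-tD^2/(2d))x^d$, so the numbers $\sqrt d\,h_k$ are the zeros of the probabilists' Hermite polynomial $\mathrm{He}_d$.
We use the standard bounds
\begin{equation}\label{eq:hermite}
|h_k|\le2,\qquad h_{k+1}-h_k\ge\frac{\pi}{\sqrt{d(d+1/2)}}\ge\frac2d.
\end{equation}
The first follows from the Jacobi matrix of $\mathrm{He}_d$.
The second is Sturm comparison for $y''+(d+\frac12-\frac{x^2}4)y=0$, which is solved by $e^{-x^2/4}\mathrm{He}_d(x)$.

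\begin{proposition}[{\cite{Walsh} and \cite[Theorems 1.1--1.3]{Fujie}}]\label{prop:known}
Let $p,q,r\in\calP_d(\R)$.
\begin{enumerate}
\item The polynomial $p\boxplus_d q$ lies in $\calP_d(\R)$.
Each multiple root has the form $\alpha+\beta$ and multiplicity $m+m'-d$, where $\alpha$ and $\beta$ are roots of $p$ and $q$ of multiplicities $m$ and $m'$.
In particular, $p\boxplus_d q$ has simple roots if $p$ does.
\item We have $d_K(p\boxplus_d r,q\boxplus_d r)\le d_K(p,q)$.
\item If $p_d,q_d\in\calP_d(\R)$ have root distributions converging weakly to probability measures $\mu,\nu$, then $\meas{p_d\boxplus_d q_d}$ converges weakly to $\mu\boxplus\nu$.
\end{enumerate}
\end{proposition}

We also need the first statement in lower degrees.

\begin{lemma}\label{lem:lower}
Let $p\in\calP_d(\R)$ and $f\in\calP_m(\R)$ with $0\le m\le d$.
Then $T_p(D)f\in\calP_m(\R)$, and its roots are simple if those of $p$ are.
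\end{lemma}

\begin{proof}
The cases $m\le1$ are immediate.
Put $q=T_p(D)x^m=\frac{m!}{d!}D^{d-m}p$.
By Rolle's theorem, $q$ is real-rooted, with simple roots if $p$ has simple roots.
Since $T_q\equiv T_p$ modulo $s^{m+1}$, we have $T_p(D)f=q\boxplus_m f$.
Now apply Proposition \ref{prop:known}(1).
\end{proof}

The following estimate is proved in Appendix \ref{app:cumulants}.

\begin{proposition}\label{prop:cumulantbound}
For $p\in\calP_d(\R)$ and $1\le a\le d$, we have $|\kappa_a(p)|\le4^a\int|x|^a\,d\meas p(x)$.
\end{proposition}

\subsection{Fisher information and entropy power}

If $p\in\calP_d(\R)$ has simple roots, its \emph{score} is the vector $\xi\in\R^d$ given by
\[
\xi_k=\frac{p''(\lambda_k)}{d\,p'(\lambda_k)}=\frac2d\sum_{l\ne k}\frac1{\lambda_k-\lambda_l}.
\]
Let $\one=(1,\dots,1)^{\T}$, and let $\lambda$ be the vector of roots.
Then $|\xi|^2=(d-1)\Phi(p)$.
Pairing the terms $(k,l)$ and $(l,k)$ gives $\langle\xi,\one\rangle=0$ and $\langle\xi,\lambda\rangle=d-1$.
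Consequently,
\begin{equation}\label{eq:deficit}
\Phi(p)-1=\frac{|\xi-\lambda|^2}{d-1}\qquad\text{if }\kappa_1(p)=0\text{ and }\kappa_2(p)=1.
\end{equation}

Both $\calN$ and $1/\Phi$ are translation invariant and homogeneous of degree two in the roots.
The roots of $p\boxplus_d H_t$ move with velocity $\xi/2$, and $\partial_{\lambda_k}\log\Disc=d\,\xi_k$.
This gives the de Bruijn identity
\begin{equation}\label{eq:debruijn}
\frac{d}{dt}\log\calN(p\boxplus_d H_t)=\Phi(p\boxplus_d H_t).
\end{equation}
Moreover, $\Dil_{1/\sqrt t}(p\boxplus_d H_t)\to H_1$ as $t\to\infty$, so
\begin{equation}\label{eq:infinity}
\calN(p\boxplus_d H_t)=t+o(t).
\end{equation}

The polynomials
\[
b_a^p=\frac{d^{1-a}}a\,D^ap\qquad(1\le a\le d)
\]
form a basis of the polynomials of degree at most $d-1$.
Let $\bfe_1,\dots,\bfe_d$ be the standard basis of $\R^d$.

\begin{lemma}\label{lem:jacobian}
Let $p\in\calP_d(\R)$ and $J=J(p)$. Then
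\begin{equation}\label{eq:basis}
\frac{p(x)}{x-\lambda_k}=\sum_{a=1}^dJ_{ak}\,b_a^p(x).
\end{equation}
We have $\det\Gamma(p)=c_d\Disc(p)$ for a constant $c_d>0$, as well as $J\one=\bfe_1$ and $J\lambda=(a\kappa_a)_{a=1}^d$.
If the roots are simple, then $J\xi=2\bfe_2$.
\end{lemma}

\begin{proof}
By \eqref{eq:cumulants}, $\partial p/\partial\kappa_a=-b_a^p$.
Since $\partial p/\partial\lambda_k=-p/(x-\lambda_k)$, the chain rule gives \eqref{eq:basis}.

Up to sign, the coefficient matrix of the polynomials $p/(x-\lambda_k)$ has the Vandermonde determinant.
The coefficient matrix of the $b_a^p$ is triangular, with nonzero diagonal entries independent of $p$.
This proves the determinant formula.

The formula for $J\lambda$ is Euler's identity.
The other two follow from \eqref{eq:basis}, because $\sum_kp/(x-\lambda_k)=p'=b_1^p$ and, by Lagrange interpolation, $\sum_k\xi_k\,p/(x-\lambda_k)=p''/d=2b_2^p$.
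\end{proof}

Put $\calL=\{\ell\in\R^d:\ell_1=0,\ \ell_2=1\}$.

\begin{lemma}\label{lem:variational}
For $p\in\calP_d(\R)$ and $\ell\in\calL$,
\[
\frac{4}{(d-1)\Phi(p)}\le\ell^{\T}\Gamma(p)\ell.
\]
If $p$ has simple roots, equality holds for exactly one vector $\ell(p)\in\calL$.
The vector $\Gamma(p)\ell(p)$ is a positive multiple of $\bfe_2$.
If $\ell(p)=\bfe_2$, then $p$ is a Hermite polynomial.
\end{lemma}

\begin{proof}
If $p$ has a multiple root, the left side is zero.
Otherwise $J$ is invertible and $\langle J^{\T}\ell,\xi\rangle=2\ell_2=2$.
The Cauchy--Schwarz inequality gives the bound, with equality exactly when $J^{\T}\ell=2\xi/|\xi|^2$.
This equation has a unique solution in $\R^d$.
Taking inner products with $\one$ and $\xi$ shows that the solution lies in $\calL$, and applying $J$ gives $\Gamma(p)\ell(p)=4\bfe_2/|\xi|^2$.

Finally, $J^{\T}\bfe_2=\frac2{d-1}(\lambda-\kappa_1\one)$, so
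\begin{equation}\label{eq:column}
\Gamma(p)\bfe_2=\frac2{d-1}(0,2\kappa_2,3\kappa_3,\dots,d\kappa_d)^{\T}.
\end{equation}
If this is a multiple of $\bfe_2$, then $\kappa_a=0$ for all $a\ge3$.
\end{proof}

\section{Monotonicity for finite free convolutions}\label{sec:monotone}

Section \ref{sec:ES} identifies $\Gamma(p)$ with a Bezoutian and proves Theorem \ref{thm:main3}.
Section \ref{sec:inequalities} combines that theorem with Lemma \ref{lem:variational} to obtain the information inequalities.

\subsection{The Efron--Stein decomposition}\label{sec:ES}

We work with real symmetric polynomials $K(x,y)$ of degree at most $d-1$ in each variable.
Examples are $(g\otimes g)(x,y)=g(x)g(y)$ with $\deg g\le d-1$, and the Bezoutians
\[
B(f,g)(x,y)=\frac{f(x)g(y)-g(x)f(y)}{x-y}\qquad(\deg f,\deg g\le d).
\]
Note that $B((x-a)g,g)=g\otimes g$ for every $a\in\R$.
Summing over the roots of $p\in\calP_d(\R)$ and using \eqref{eq:basis}, we obtain
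\begin{equation}\label{eq:bezout}
B(p,p')(x,y)=\sum_{k=1}^d\frac{p(x)}{x-\lambda_k}\,\frac{p(y)}{y-\lambda_k}
=\sum_{a,a'=1}^d\Gamma(p)_{aa'}\,b_a^p(x)\,b_{a'}^p(y).
\end{equation}

Convolution with $p$ acts on such polynomials $K$ in two ways:
\[
S_pK=T_p(D_x)T_p(D_y)K,
\qquad
\Lambda_pK=\frac{T_p(D_x)T_p(D_y)\big[(x-y)K\big]}{x-y}.
\]
The last numerator is antisymmetric and has degree at most $d$ in each variable, so $\Lambda_p$ preserves our space.
The operators $S_p$ commute with one another, as do the operators $\Lambda_p$. Also,
\begin{equation}\label{eq:LambdaB}
\Lambda_pB(f,g)=B\big(T_p(D)f,\,T_p(D)g\big).
\end{equation}

The proof rests on two properties of the difference
\[
R_p=\Lambda_p-S_p.
\]
The first is positivity.
Let $\calC$ be the set of finite nonnegative combinations of the polynomials $g\otimes g$, where $g\in\calP_m(\R)$ and $0\le m\le d-1$.

\begin{lemma}\label{lem:cone}
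Let $p\in\calP_d(\R)$ and $g\in\calP_m(\R)$ with $m\le d-1$. Put $G=T_p(D)g$.
Then
\[
R_p(g\otimes g)(x,y)=\sum_rw_r\,\frac{G(x)}{x-r}\,\frac{G(y)}{y-r},\qquad w_r\ge0,
\]
where $r$ runs over the distinct roots of $G$.
In particular, $R_p\calC\subset\calC$.
If $p$ has simple roots, then $G$ has $m$ distinct roots and every $w_r$ is positive.
\end{lemma}

\begin{proof}
Put $F=T_p(D)(xg)$.
By Lemma \ref{lem:lower}, the polynomials $G$ and $F-aG=T_p(D)((x-a)g)$ are real-rooted for every $a\in\R$.
Thus $F/G$ is holomorphic and takes no real value on the upper half-plane.
Since $F(z)/G(z)\sim z$ at infinity, it maps the upper half-plane into itself.
Its poles are therefore simple with negative residues, and
\[
\frac{F(x)}{G(x)}=x+b-\sum_r\frac{w_r}{x-r},\qquad b\in\R,\quad w_r\ge0.
\]
By \eqref{eq:LambdaB},
\[
\Lambda_p(g\otimes g)=B(F,G)=G(x)G(y)\Big(1+\sum_r\frac{w_r}{(x-r)(y-r)}\Big).
\]
Subtracting $S_p(g\otimes g)=G\otimes G$ gives the formula.

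Suppose that $p$ has simple roots.
By Lemma \ref{lem:lower}, so do $G$ and every $F-aG$.
If $w_r=0$, then $F(r)=0$, and the choice $a=F'(r)/G'(r)$ makes $r$ a multiple root of $F-aG$.
This is impossible.
\end{proof}

The use of partial fractions here is the classical argument for interlacing polynomials.
For $g=x^{d-1}$, the weights are proportional to $-p(r)/p''(r)$ at the critical points of $p$.
As we recall it, these particular weights also appear in OpenAI's solution of the finite free Stam problem from the 2026 \emph{First Proof} collection.

The second property is algebraic.

\begin{lemma}\label{lem:commutator}
For $p,q\in\calP_d(\R)$, we have $R_pS_q-S_qR_p=R_qR_p$.
\end{lemma}

\begin{proof}
For a polynomial $T$, we have $T(D)(xf)=xT(D)f+T'(D)f$. Hence
\[
(x-y)R_pK=W_pK,\qquad\text{where}\quad W_p=T_p'(D_x)T_p(D_y)-T_p(D_x)T_p'(D_y).
\]
Differential operators with constant coefficients commute, so
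\[
(x-y)R_pS_qK=T_q(D_x)T_q(D_y)W_pK=T_q(D_x)T_q(D_y)\big[(x-y)R_pK\big].
\]
Dividing by $x-y$ gives $R_pS_q=\Lambda_qR_p=S_qR_p+R_qR_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
Write $S_i,\Lambda_i,R_i$ for the operators associated with $p_i$.
Put $S_I=\prod_{i\in I}S_i$ and $\Lambda_I=\prod_{i\in I}\Lambda_i$, and define
\[
M_A=\sum_{I\subset A}(-1)^{|A\setminus I|}S_{A\setminus I}\Lambda_I.
\]
We claim that
\begin{equation}\label{eq:orderings}
M_A=\sum_{(i_1,\dots,i_m)}R_{i_1}\cdots R_{i_m},
\end{equation}
where the sum is over all orderings of $A$.
For $A=\emptyset$, both sides are the identity.
For $j\notin A$, separating the subsets according to whether they contain $j$ gives
\[
M_{A\cup\{j\}}=M_A\Lambda_j-S_jM_A=M_AR_j+(M_AS_j-S_jM_A).
\]
The first term on the right appends $R_j$ to each word in \eqref{eq:orderings}.
By Lemma \ref{lem:commutator} and the Leibniz rule for commutators, the second term inserts $R_j$ immediately before each letter in turn.
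Every ordering of $A\cup\{j\}$ arises exactly once. This proves \eqref{eq:orderings} by induction.

Let $K_0=B(x^d,Dx^d)=d\,x^{d-1}y^{d-1}\in\calC$.
By \eqref{eq:LambdaB}, $\Lambda_IK_0=B(p_I,p_I')$.
The operator $\prod_{i\in A\setminus I}T_{p_i}(D)$ sends $b_a^{p_I}$ to $b_a^{p_A}$.
Therefore \eqref{eq:bezout} yields
\begin{equation}\label{eq:Delta}
(M_AK_0)(x,y)=\sum_{a,a'}(\Delta_A)_{aa'}\,b_a^{p_A}(x)\,b_{a'}^{p_A}(y).
\end{equation}
By \eqref{eq:orderings} and Lemma \ref{lem:cone}, the left side belongs to $\calC$.
Expanding each term $g\otimes g$ in the basis $(b_a^{p_A})$ expresses $\Delta_A$ as a nonnegative combination of matrices $vv^{\T}$.
Thus $\Delta_A$ is positive semidefinite.
The formula for $\Gamma(p_I)$ is M\"obius inversion.
\end{proof}

By the homogeneity of the cumulants,
\begin{equation}\label{eq:empty}
\Delta_\emptyset=\Gamma(x^d)=d^{-1}\bfe_1\bfe_1^{\T}.
\end{equation}
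The next lemma will decide the equality cases.

\begin{lemma}\label{lem:rank}
Let $i\ne j$, and suppose that $p_i$ and $p_j$ have simple roots.
If $\ell\in\calL$ and $\ell^{\T}\Delta_{\{i,j\}}\ell=0$, then $\ell=\bfe_2$.
\end{lemma}

\begin{proof}
We may assume $d\ge3$.
By Lemma \ref{lem:cone}, the expansion of $R_jK_0$ contains a term $g\otimes g$ with positive weight and $\deg g=d-2$.
By the same lemma, $R_i(g\otimes g)$ is a combination, with positive weights, of terms $f\otimes f$, where $f$ runs over a basis of the polynomials of degree at most $d-3$.

Take $A=\{i,j\}$ in \eqref{eq:Delta}.
The coordinate vectors of these polynomials $f$ span the same space as $\bfe_3,\dots,\bfe_d$.
All other terms of $M_AK_0$ lie in $\calC$, so $\ell$ is orthogonal to each of these vectors.
Hence $\ell_a=0$ for $a\ge3$.
\end{proof}

\begin{remark}\label{rem:ES}
Suppose that $p_I$ has simple roots.
Let $E_I$ be the transpose of the Jacobian of the map $\lambda(q)\mapsto\lambda(q\boxplus_d p_{[n]\setminus I})$ at $q=p_I$.
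This map is a translation in cumulant coordinates.
Hence $E_I$ sends $f=J(p_{[n]})^{\T}\ell$ to $J(p_I)^{\T}\ell$, and
\[
|E_If|^2=\sum_{A\subset I}\ell^{\T}\Delta_A\ell.
\]
Thus $E_I$ plays the role of conditioning on the summands in $I$.

For example, let all $p_i$ be equal and $|I|=m$.
If $f\perp\one$, then $\ell_1=0$.
Since $\binom mk\le\frac mn\binom nk$ for $k\ge1$, we get $|E_If|^2\le\frac mn|f|^2$.
By \eqref{eq:column}, equality holds for $\ell=\bfe_2$.
This is the finite free form of the maximal correlation theorem of Dembo, Kagan and Shepp \cite{DKS}, whose free version is in \cite{DY}.
\end{remark}

The decomposition also shows that all iterated differences of the discriminant are nonnegative.

\begin{corollary}
For $p_1,\dots,p_n\in\calP_d(\R)$, we have $\sum_{I\subset[n]}(-1)^{n-|I|}\Disc(p_I)\ge0$.
\end{corollary}

\begin{proof}
Write each $\Delta_A$ as a sum of matrices $vv^{\T}$, and give these vectors the label $A$.
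By Lemma \ref{lem:jacobian} and the Cauchy--Binet formula, $c_d\Disc(p_I)$ is the sum of $\det(v_1,\dots,v_d)^2$ over all choices of $d$ vectors with labels contained in $I$.
The alternating sum retains exactly those choices whose labels have union $[n]$.
\end{proof}

\subsection{Inequalities for Fisher information and entropy}\label{sec:inequalities}

Our use of the decomposition for \eqref{eq:stam} follows the variance drop argument of \cite{ABBN,MB}.
We then pass to \eqref{eq:epi} by a maximum principle version of Stam's heat flow argument.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
\emph{Fisher information.}
If $p_{[n]}$ has a multiple root, then so does every $p_I$, by Proposition \ref{prop:known}(1).
Both sides of \eqref{eq:stam} then vanish.

Otherwise, put $\ell=\ell(p_{[n]})$ and $\delta_A=\ell^{\T}\Delta_A\ell\ge0$.
By \eqref{eq:empty}, $\delta_\emptyset=0$.
For $A\ne\emptyset$, admissibility gives $\omega_A:=\sum_{I\supset A}\beta_I\le1$.
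Lemma \ref{lem:variational} and Theorem \ref{thm:main3} imply
\begin{equation}\label{eq:chain}
\frac4{d-1}\sum_I\frac{\beta_I}{\Phi(p_I)}
\le\sum_I\beta_I\,\ell^{\T}\Gamma(p_I)\ell
=\sum_{A\ne\emptyset}\omega_A\delta_A
\le\sum_{A\ne\emptyset}\delta_A
=\frac4{(d-1)\Phi(p_{[n]})}.
\end{equation}
This proves \eqref{eq:stam}.

Assume now that every $p_i$ has simple roots, that $\beta_{I_0}>0$ for some $I_0\ne[n]$, and that equality holds.
Since $\delta_{\{i\}}=\ell^{\T}\Gamma(p_i)\ell>0$, we have $\omega_{\{i\}}=1$ for every $i$.
Choose $i\in I_0$ and $j\notin I_0$.
Then $\omega_{\{i,j\}}\le1-\beta_{I_0}<1$, so $\delta_{\{i,j\}}=0$.
Lemma \ref{lem:rank} gives $\ell=\bfe_2$.
Equality in the first step of \eqref{eq:chain} now gives $\ell(p_I)=\bfe_2$ whenever $\beta_I>0$.
These $p_I$ are Hermite polynomials by Lemma \ref{lem:variational}.

Conversely, the stated equality conditions imply $\kappa_a(p_{[n]})=\sum_I\beta_I\kappa_a(p_I)$ for every $a$.
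Thus $p_{[n]}$ is a Hermite polynomial too.
On Hermite polynomials, $\calN=1/\Phi=\kappa_2$, so equality holds in both \eqref{eq:stam} and \eqref{eq:epi}.

\medskip
\emph{Entropy power.}
By continuity, we may assume that every $p_i$ has simple roots. We may also assume that some weight is positive.
For $t\in[0,\infty)^n$, put $t(I)=\sum_{i\in I}t_i$ and $|t|=t([n])$.
Replacing each $p_i$ by $p_i\boxplus_d H_{t_i}$ replaces $p_I$ by $p_I\boxplus_d H_{t(I)}$.
Denote the entropy power and Fisher information of this polynomial by $\calN_I(t)$ and $\Phi_I(t)$, and set
\[
Z=\sum_I\beta_I\calN_I,\qquad
\psi=\log\frac{Z}{\calN_{[n]}},\qquad
\gamma_I=\frac{\beta_I\calN_I\Phi_I}{Z\,\Phi_{[n]}}.
\]
By \eqref{eq:debruijn} and the definition of $Z$,
\begin{equation}\label{eq:gamma}
\partial_i\psi=\Phi_{[n]}\Big(\sum_{I\ni i}\gamma_I-1\Big),
\qquad
\sum_I\frac{\gamma_I}{\Phi_I}=\frac1{\Phi_{[n]}}.
\end{equation}
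There is no point at which all $\partial_i\psi$ are negative.
Indeed, at such a point the weights $\theta\gamma_I$ would be admissible for some $\theta>1$, and \eqref{eq:gamma} would contradict \eqref{eq:stam}.

By \eqref{eq:infinity} and continuity, $\calN_I(t)=t(I)+o(|t|)$ uniformly as $|t|\to\infty$.
Since $\sum_I\beta_It(I)\le|t|$, we have $\limsup_{|t|\to\infty}\psi(t)\le0$.
Suppose that $\psi(0)>0$, and choose $0<\varepsilon<\psi(0)$.
Then $\psi(t)-\varepsilon/(1+|t|)$ attains a maximum on $[0,\infty)^n$.
Its right partial derivatives there are nonpositive, so all $\partial_i\psi$ are negative.
This contradiction shows that $\psi(0)\le0$, which is \eqref{eq:epi}.

Finally, suppose that equality holds in \eqref{eq:epi}, under the additional hypotheses of the theorem.
Then $\psi(0)=0$, while $\psi\le0$ everywhere by what we have proved.
Hence $\partial_i\psi(0)\le0$ for every $i$.
By \eqref{eq:gamma}, the weights $\gamma_I(0)$ are admissible and give equality in \eqref{eq:stam}.
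They are positive for the same sets as the $\beta_I$.
The first part shows that $p_{[n]}$ and all $p_I$ with $\beta_I>0$ are Hermite polynomials.
Equality in \eqref{eq:epi} therefore reads $\sum_i\kappa_2(p_i)\big(1-\sum_{I\ni i}\beta_I\big)=0$, which forces $\sum_{I\ni i}\beta_I=1$ for every $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Apply Theorem \ref{thm:main2} to $n+1$ copies of $p$, with weight $1/n$ on each subset of size $n$.
Homogeneity gives both inequalities.

For strictness, let $\bar p_{n+1}$ have simple roots and suppose that $\Phi(\bar p_n)=\Phi(\bar p_{n+1})$.
We first show that $p$ has simple roots.
Here $\omega_A<1$ for $|A|\ge2$, so equality in \eqref{eq:chain} gives $\Delta_A\ell=0$ for these sets.
Together with \eqref{eq:empty}, this yields
\[
\Gamma(p^{\boxplus_d(n+1)})\ell=(n+1)\Gamma(p)\ell.
\]
The left side is a positive multiple of $\bfe_2$, so $\bfe_2$ lies in the range of $J(p)$.
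By \eqref{eq:basis}, $p''$ is then a linear combination of the polynomials $p/(x-\lambda_k)$.
At a root of multiplicity $m\ge2$, such a combination vanishes to order at least $m-1$, whereas $p''$ vanishes to order exactly $m-2$.
Thus $p$ has simple roots.
The equality case of Theorem \ref{thm:main2} now shows that $p^{\boxplus_d n}$ is a Hermite polynomial, and hence $p=H_1$.

It remains to prove strictness for the discriminant when $p\ne H_1$.
This is immediate if $\bar p_n$ has a multiple root.
Otherwise, put $q_t=p\boxplus_d H_t$ and
\[
\varphi(t)=\log\frac{\calN(q_t^{\boxplus_d(n+1)})}{n+1}-\log\frac{\calN(q_t^{\boxplus_d n})}{n}.
\]
No $q_t$ is a Hermite polynomial.
By \eqref{eq:debruijn} and the strict inequality just proved, applied to a dilation of $q_t$,
\[
\varphi'(t)=(n+1)\Phi(q_t^{\boxplus_d(n+1)})-n\Phi(q_t^{\boxplus_d n})<0.
\]
By \eqref{eq:infinity}, $\varphi(t)\to0$ as $t\to\infty$. Hence $\varphi(0)>0$.
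\end{proof}

\section{Convergence to the Hermite polynomial}\label{sec:convergence}

Section \ref{sec:super} treats polynomials with small higher cumulants and proves Theorem \ref{thm:main4}(2).
Section \ref{sec:BE} removes the restriction on the roots by means of Fujie's contraction inequality.

\subsection{Superconvergence}\label{sec:super}

The next proposition does not assume real-rootedness.
It is a finite counterpart of the fact, proved in \cite{BV}, that a small real analytic perturbation of the semicircular $R$-transform is again an $R$-transform.

\begin{proposition}\label{prop:criterion}
Let $p$ be a real monic polynomial of degree $d$ with $\kappa_1=0$, $\kappa_2=1$ and
\[
\eta:=\sum_{a=3}^d4^{a-2}|\kappa_a|\le\frac1{16}.
\]
Then $p$ has $d$ simple real roots, and for all $k\ne l$,
\begin{gather}
|\lambda_k-h_k|\le\tfrac43\eta,\qquad
\Big|\log\frac{\lambda_k-\lambda_l}{h_k-h_l}\Big|\le\tfrac43\eta,\label{eq:roots}\\
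0\le\Phi(p)-1\le32\eta^2,\qquad0\le-\log\calN(p)\le11\eta^2.\label{eq:info}
\end{gather}
\end{proposition}

\begin{proof}
For $0\le\tau\le1$, let $q=q_\tau$ have cumulants $0,1,\tau\kappa_3,\dots,\tau\kappa_d$.
Thus $q_0=H_1$ and $q_1=p$.
Let $U$ be the set of $\tau$ for which $q_\tau$ has $d$ simple roots in $(-5/2,5/2)$.
It is open in $[0,1]$ and contains $0$.

Apply $T_q(D)$ to the identity $xDx^d=d\,x^d$.
Using $T(D)(xf)=xT(D)f+T'(D)f$ and \eqref{eq:cumulants}, we obtain
\begin{equation}\label{eq:ode}
xq'-d\,q=d^{-1}q''+\tau\sum_{a\ge3}d^{1-a}\kappa_aD^aq.
\end{equation}
Fix $\tau\in U$. For a root $r$ of $q$ and $m\ge-1$, put
\[
u_m(r)=\frac{D^{m+1}q(r)}{d^m\,q'(r)}.
\]
Then $u_{-1}=0$, $u_0=1$, and $u_m=0$ for $m\ge d$.
Differentiating \eqref{eq:ode} $m$ times gives, for $0\le m\le d-2$,
\begin{equation}\label{eq:recurrence}
u_{m+1}=r\,u_m-\Big(1-\frac md\Big)u_{m-1}-\tau\sum_{a\ge3}\kappa_au_{m+a-1}.
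\end{equation}
Let $X=\max_{m\ge0}4^{-m}|u_m(r)|\ge1$.
By \eqref{eq:recurrence},
\[
4^{-m-1}|u_{m+1}(r)|\le\Big(\frac58+\frac1{16}+\eta\Big)X\le\frac34X.
\]
The maximum is therefore attained at $m=0$, and $|u_m(r)|\le4^m$ for all $m$.

For distinct roots $r,r'$, put $v_m=(u_m(r)-u_m(r'))/(r-r')$, so that $v_{-1}=v_0=0$.
Subtracting the two recurrences gives
\[
v_{m+1}=u_m(r')+r\,v_m-\Big(1-\frac md\Big)v_{m-1}-\tau\sum_{a\ge3}\kappa_av_{m+a-1}.
\]
Hence $Y=\max_{m\ge0}4^{-m}|v_m|$ satisfies $Y\le\frac14+\frac34Y$. Thus $|v_m|\le4^m$ as well.

We have $\partial_\tau q=-\sum_{a\ge3}\kappa_ab_a^q$.
Implicit differentiation with respect to $\tau$ gives
\[
\dot r=\sum_{a\ge3}\frac{\kappa_a}a\,u_{a-1}(r),
\qquad
\frac{\dot r-\dot r'}{r-r'}=\sum_{a\ge3}\frac{\kappa_a}a\,v_{a-1}.
\]
Both expressions have absolute value at most $\frac43\eta\le\frac1{12}$.
Suppose that $[0,\tau_*)\subset U$ with $\tau_*\le1$.
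Integration shows that the roots of $q_\tau$ satisfy \eqref{eq:roots} on this interval, and by continuity also at $\tau_*$.
They remain distinct and have modulus at most $2+\frac1{12}$, so $\tau_*\in U$.
Therefore $U=[0,1]$, and \eqref{eq:roots} holds for $p$.

At $\tau=1$, the score is $\xi_k=u_1(\lambda_k)$.
The case $m=0$ of \eqref{eq:recurrence} gives $|\xi_k-\lambda_k|\le4\eta$.
By \eqref{eq:deficit}, $0\le\Phi(p)-1\le32\eta^2$.

Finally, apply this bound to $\Dil_{(1+t)^{-1/2}}(p\boxplus_d H_t)$, whose parameter is at most $\eta(1+t)^{-3/2}$.
With \eqref{eq:debruijn}, it yields
\[
0\le\frac d{dt}\log\frac{\calN(p\boxplus_d H_t)}{1+t}\le\frac{32\eta^2}{(1+t)^4}.
\]
Integrating over $[0,\infty)$ and using \eqref{eq:infinity} completes the proof of \eqref{eq:info}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main4}(2)]
Take $c=2^{-13}$.
The variance of $\meas{p_i}$ is at most $\kappa_2(p_i)$, so $L\le c$.
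Additivity of the cumulants and Proposition \ref{prop:cumulantbound} give $|\kappa_a(p)|\le4^ac^{a-3}L$ for $a\ge3$.
Hence
\[
\eta\le256L\sum_{j\ge0}(16c)^j\le512L\le\frac1{16},
\]
and Proposition \ref{prop:criterion} applies.
\end{proof}

\begin{remark}
The powers of $L$ cannot be increased.
Fix $d\ge3$ and $p$ as in Theorem \ref{thm:main1}, with $\kappa_3(p)\ne0$.
Then $\kappa_3(\bar p_n)=\kappa_3(p)/\sqrt n$.
Since $\kappa_3$ is a translation invariant polynomial in the roots, some root and some gap differ from those of $H_1$ by at least a constant times $n^{-1/2}$.
By Lemma \ref{lem:jacobian}, the third coordinate of $J(\xi-\lambda)$ is $-3\kappa_3$.
So \eqref{eq:deficit} shows that $\Phi(\bar p_n)-1$ is at least a constant times $1/n$.
Applying this to dilations of $\bar p_n\boxplus_d H_t$ and integrating over $0\le t\le1$ gives a lower bound of the same order for $-\log\calN(\bar p_n)$.
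\end{remark}

\subsection{Berry--Esseen bounds}\label{sec:BE}

\begin{proof}[Proof of Theorem \ref{thm:main4}(1)]
Put $b=c/4$ and $L_i=\int|x|^3\,d\meas{p_i}$.
Since both distances are at most $1$, we may assume $L\le b/8$.
As in \cite{Fujie}, form $q_i$ by moving each root of $p_i$ to the nearest point of $[-b,b]$.
Let $q=q_1\boxplus_d\dots\boxplus_d q_n$.
Replacing one factor at a time and using Proposition \ref{prop:known}(2), we get
\begin{equation}\label{eq:cut}
d_K(p,q)\le\sum_i\meas{p_i}(\{|x|>b\})\le b^{-3}L.
\end{equation}

The means $m_i=\kappa_1(q_i)$ satisfy $|m_i|\le\min(b,b^{-2}L_i)$. Also,
\[
0\le\kappa_2(p_i)-\kappa_2(q_i)
\le2\Big(\int_{|x|>b}x^2\,d\meas{p_i}+m_i^2\Big)\le\frac{4L_i}b.
\]
Thus $\sigma=\kappa_2(q)^{1/2}$ satisfies $1-4L/b\le\sigma^2\le1$, and in particular $\sigma\ge1/2$.

Apply the map $x\mapsto(x-m_i)/\sigma$ to the roots of $q_i$.
The resulting polynomials are centered, have roots in $[-c,c]$, and have second cumulants summing to $1$.
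Their third absolute moments sum to at most $64L$.
Apply part (2) and undo the normalization. Since $|h_k|\le2$, we obtain
\[
\delta:=\max_k|\lambda_k(q)-h_k|\le C'L
\]
for an absolute constant $C'$.
This gives $d_L(q,H_1)\le\delta$.
By \eqref{eq:hermite}, an interval of length $2\delta$ contains at most $d\delta+1$ of the $h_k$, so $d_K(q,H_1)\le\delta+1/d$.
Combining these bounds with \eqref{eq:cut} and $d_L\le d_K$ finishes the proof.
\end{proof}

The term $1/d$ is needed, since distinct elements of $\calP_d(\R)$ are at Kolmogorov distance at least $1/d$.
It disappears in the limit.

\begin{corollary}\label{cor:free}
Let $\mu_1,\dots,\mu_n$ be centered probability measures on $\R$ with finite third absolute moments and variances summing to $1$.
Let $\mu_{\mathrm{sc}}$ be the standard semicircle law. Then
\[
d_K(\mu_1\boxplus\dots\boxplus\mu_n,\mu_{\mathrm{sc}})\le C\sum_{i=1}^n\int|x|^3\,d\mu_i(x).
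\]
\end{corollary}

\begin{proof}
Choose $p_{i,d}\in\calP_d(\R)$ whose root distributions converge to $\mu_i$ weakly and with convergence of third absolute moments.
Empirical measures of independent samples have this property almost surely.
After translations tending to $0$ and a common dilation tending to $1$, the hypotheses of Theorem \ref{thm:main4} hold.
By Proposition \ref{prop:known}(3), the root distributions of the convolutions converge weakly to $\mu_1\boxplus\dots\boxplus\mu_n$.
It is classical that $\meas{H_1}$ converges weakly to $\mu_{\mathrm{sc}}$.
Since $d_K$ is lower semicontinuous under weak convergence, the claim follows from Theorem \ref{thm:main4}(1).
\end{proof}

For comparison, the bound of Chistyakov and G\"otze for unequal summands \cite{CG08} has the square root of the sum of third moments.
They obtained the linear bound for identically distributed summands in \cite{CG13}.

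\section*{Final remarks}

The results above concern only the additive convolution.
Lemma \ref{lem:commutator} uses the fact that $\boxplus_d$ acts by differential operators with constant coefficients, and we have not obtained a version for $\boxtimes_d$.

We also leave open an inequality in the opposite direction.
The entropy of classical independent sums is submodular.
The finite free analogue would be
\[
\Disc(p\boxplus_d q\boxplus_d r)\Disc(r)\le\Disc(p\boxplus_d r)\Disc(q\boxplus_d r)
\qquad(p,q,r\in\calP_d(\R)).
\]
We do not know whether this always holds.

\appendix

\section{Proof of Proposition \ref{prop:cumulantbound}}\label{app:cumulants}

The finite free multiplicative convolution is given by $\coef_k(f\boxtimes_d g)=\coef_k(f)\coef_k(g)$.
For a monic complex polynomial $f$ with roots $z_k$, let $M(f)=\prod_k\max(1,|z_k|)$ be its Mahler measure.
We use the inequality of de Bruijn and Springer \cite{dBS}: for monic complex polynomials $f,g$ of degree $d$,
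\begin{equation}\label{eq:mahler}
M(f\boxtimes_d g)\le M(f)M(g).
\end{equation}

\begin{lemma}\label{lem:exp}
All roots of $E(x)=\sum_{k=0}^d\frac{(-d)^k}{k!}x^{d-k}$ have modulus less than $4$.
\end{lemma}

\begin{proof}
Let $|x|\ge4$ and $z=-d/x$, so that $|z|\le d/4$. Since $e^{5/4}<4$,
\[
\Big|\sum_{k>d}\frac{z^k}{k!}\Big|
\le\frac{(d/4)^d}{d!}\sum_{j\ge1}4^{-j}
\le\frac13\Big(\frac e4\Big)^d<e^{-d/4}\le|e^z|.
\]
Hence $x^{-d}E(x)=\sum_{k\le d}z^k/k!$ is nonzero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cumulantbound}]
Let $\zeta_1,\dots,\zeta_d$ be the complex roots of $(p\boxtimes_d E)(x)=x^dT_p(d/x)$.
Then $T_p(ds)=\prod_k(1-\zeta_ks)$.
Taking logarithms and comparing with \eqref{eq:cumulants} gives $\kappa_a(p)=\frac1d\sum_k\zeta_k^a$.

For $t>0$, apply \eqref{eq:mahler} to $f=\Dil_{4/t}p$ and $g=\Dil_{1/4}E$.
Lemma \ref{lem:exp} gives $M(g)=1$, and therefore
\[
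\sum_k\log^+\frac{|\zeta_k|}t\le\sum_k\log^+\frac{4|\lambda_k|}t.
\]
For $r\ge0$, we have $\int_0^\infty\log^+(r/t)\,a^2t^{a-1}\,dt=r^a$.
Integrating the last inequality against $a^2t^{a-1}\,dt$ yields $\sum_k|\zeta_k|^a\le4^a\sum_k|\lambda_k|^a$, which proves the claim.
\end{proof}

\end{document}
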